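# A short proof of the existence and norm formula for free $p$-convex Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jardón-Sánchez, Laustsen, Taylor, Tradacete and Troitsky proved that the free $p$-convex Banach lattice over a Banach space exists, and they computed its norm. We prove both results together, for all $1\le p\le\infty$ and with the same constants. The proof splits a positive functional into finitely many pieces and then separates two convex sets in $\mathbb R^n$. It uses no factorization theorem, no measure theory, no renorming and no prior construction of a free object.

## 1. The theorem and earlier proofs

All spaces are real, operators are bounded, and sublattices and lattice homomorphisms are linear. When $p=\infty$, an expression $(\sum_j|u_j|^p)^{1/p}$ means $\bigvee_j|u_j|$. A Banach lattice $X$ is *$p$-convex* if, for some $M\ge1$,

$$\Big\|\Big(\sum_j|u_j|^p\Big)^{1/p}\Big\|\le M\Big(\sum_j\|u_j\|^p\Big)^{1/p}$$

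for all finite families $(u_j)$ in $X$. The least such $M$ is $M^{(p)}(X)$.

Fix a Banach space $E$ and $1\le p\le\infty$. Call a finite family $(\xi_i)$ in $E^*$ *admissible* if $(\sum_i|\xi_i(x)|^p)^{1/p}\le1$ for all $x$ in the unit ball $B_E$. For a positively homogeneous function $f\colon E^*\to\mathbb R$, put

$$\|f\|_p=\sup\Big\{\Big(\sum_i|f(\xi_i)|^p\Big)^{1/p}:(\xi_i)\text{ admissible}\Big\}.$$

In particular, $\|f\|_\infty=\sup_{B_{E^*}}|f|$. Let $H_p$ be the space of all such $f$ with $\|f\|_p<\infty$, ordered pointwise. It contains the evaluations $\delta_x(\xi)=\xi(x)$ for $x\in E$. Let $L$ be the sublattice they generate, and let $F_p$ be the closure of $L$ in $H_p$.

**Theorem A** ([JLTTT, Theorems 1.1 and 6.1]; for the norm when $p=\infty$, see Theorem 5.3 there).

1. *$F_p$ is a $p$-convex Banach lattice with $M^{(p)}(F_p)=1$, and $\delta\colon E\to F_p$, $x\mapsto\delta_x$, is a linear isometry.*
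2. *For every $p$-convex Banach lattice $X$ and every operator $T\colon E\to X$, there is a unique lattice homomorphism $\widehat T\colon F_p\to X$ with $\widehat T\delta=T$. Moreover,*
$$\|\widehat T\|\le M^{(p)}(X)\,\|T\|.$$
3. *Properties 1 and 2 determine the pair $(F_p,\delta)$ up to a unique lattice isometry compatible with the embeddings of $E$.*

### Earlier proofs

The case $p=1$ is due to Avilés, Rodríguez and Tradacete [ART, Section 2]. Their proof uses the free vector lattice and the Riesz–Kantorovich formula. For $1<p<\infty$, I know of three proofs.

* The original proof [JLTTT], reproduced in [OTTT, Theorem 2.1], first extends $T$ to $L$ through the free vector lattice. It treats $X=L_p(\mu)$ by partitioning the measure space. It then reduces the general case to this one by Kakutani's representation of abstract $L_1$-spaces and the Maurey–Nikishin factorization theorem.
* García-Sánchez, Leung, Taylor and Tradacete [GLTT] use conditional expectations to compute the free norm associated with a rearrangement invariant space. They then apply Maurey's factorization theorem.
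* De Jeu and Jiang [dJJ] use a characterization of $p$-convexity by lattice homomorphisms into $L_p(\mu)$. They prove this characterization with the Kakutani and Maurey–Nikishin theorems.

For $p=\infty$, [JLTTT] and [dJJ] use Kakutani's representation of AM-spaces.

Existence alone can also be proved by completing the free vector lattice in a maximal norm [T, JLTTT], a method streamlined in [GLTT, dJJ]. That method does not identify the completion as a space of functions. It also needs a renorming theorem to reach targets with $M^{(p)}(X)>1$.

### What is new

The contribution is the proof of Theorem A in Sections 2 and 3. It shows that the argument of [ART] for $p=1$ works for every $p$ after one elementary addition.

That argument bounds $\|\widehat Tf\|$ by the values of $f$ at *finitely many* points of $E^*$ (Lemma 1). At finitely many points, $f$ is dominated by a finite $p$-sum of evaluations (Lemma 2), and the definition of $p$-convexity applies directly to such a sum. Lemma 2 is a finite form of Pietsch's domination argument [DJT, 2.12]. Versions with measures on $B_{E^{**}}$ appear in [ART, Section 2] and [JLTTT, Proposition 7.7], but are not used there to prove the universal property.

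This one lemma replaces the $L_p(\mu)$ case, both representation steps and the factorization theorem. We also observe that the inequality of [ART] itself shows that $\widehat T$ is well defined, so the theory of free vector lattices is not needed.

Section 4 gives a brief, independent proof of the existence theorem for general convexity conditions [JLTTT, Theorem 3.3].

### Background used

We use the Hahn–Banach theorem and two elementary facts about Banach lattices. Positive linear maps between them are continuous. Every $u\ge0$ is normed by a positive functional of norm at most $1$.

We also use the function calculus that is needed to define $p$-convexity [LT, Theorem 1.d.1]. For $u_1,\dots,u_m\in X$, it is the unique lattice homomorphism $h\mapsto h(u_1,\dots,u_m)$ from the continuous positively homogeneous functions on $\mathbb R^m$ into $X$ that sends the $j$th coordinate function to $u_j$. By uniqueness, it commutes with lattice homomorphisms between Banach lattices.

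Let $p'$ be the conjugate exponent of $p$. The calculus preserves order, so $\sum_jt_ju_j\le(\sum_j|u_j|^p)^{1/p}$ whenever $\|t\|_{p'}\le1$. Applying a positive functional $\psi$ and maximizing over $t$ gives

$$\Big(\sum_j|\psi(u_j)|^p\Big)^{1/p}\le\psi\Big(\Big(\sum_j|u_j|^p\Big)^{1/p}\Big).\tag{1}$$

Finally, the sublattice generated by a linear subspace $W$ of a vector lattice consists of the elements

$$\bigvee_{i=1}^na_i-\bigvee_{k=1}^mb_k,\qquad a_i,b_k\in W.\tag{2}$$

Indeed, the set $P$ of finite suprema of elements of $W$ is closed under sums, suprema and nonnegative multiples. So $P-P$ is a subspace, and it is a sublattice because $(a-b)^+=(a\vee b)-b$.

## 2. Two lemmas

**Lemma 1.** *Let $T\colon E\to X$ be an operator into any Banach lattice. There is a lattice homomorphism $\widehat T\colon L\to X$ with $\widehat T\delta=T$. For every $f\in L$ and $\varphi\in X^*_+$, there are $\varphi_1,\dots,\varphi_n\in X^*_+$ such that*

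$$\sum_i\varphi_i=\varphi\qquad\text{and}\qquad\varphi(\widehat Tf)\le\sum_if(T^*\varphi_i).$$

*Proof.* Let $G$ be the sublattice of $L\times X$ generated by the subspace $\{(\delta_x,Tx):x\in E\}$. Take $(f,u)\in G$ and $\varphi\in X^*_+$. By (2), there are $a_i,b_k\in E$ with

$$f=\bigvee_{i=1}^n\delta_{a_i}-\bigvee_{k=1}^m\delta_{b_k},\qquad u=\bigvee_{i=1}^nTa_i-\bigvee_{k=1}^mTb_k.$$

The map $(v_1,\dots,v_n)\mapsto\varphi(\bigvee_iv_i)$ is sublinear on $X^n$. By Hahn–Banach, there are linear functionals $\varphi_i$ on $X$ with

$$\sum_i\varphi_i(v_i)\le\varphi\Big(\bigvee_iv_i\Big)\qquad\text{for all }(v_i)\in X^n,$$

and with equality at $(v_i)=(Ta_i)$. Taking one $v_i\le0$ and the others zero shows that $\varphi_i\ge0$. Taking all $v_i=v$, and then all $v_i=-v$, shows that $\sum_i\varphi_i=\varphi$.

Since $\varphi_i$ is positive,

$$f(T^*\varphi_i)=\max_l\varphi_i(Ta_l)-\max_k\varphi_i(Tb_k)\ \ge\ \varphi_i(Ta_i)-\varphi_i\Big(\bigvee_kTb_k\Big).$$

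Summing over $i$ gives

$$\sum_if(T^*\varphi_i)\ge\varphi(u).\tag{3}$$

If $(0,u)\in G$, then $(0,|u|)\in G$. By (3), $\varphi(|u|)\le0$ for every $\varphi\in X^*_+$, so $u=0$. Thus the sublattice $G$, which projects onto $L$, is the graph of a lattice homomorphism $\widehat T\colon L\to X$. The required inequality is (3). ∎

**Lemma 2.** *Let $f\in H_p$ with $\|f\|_p<1$, and let $\xi_1,\dots,\xi_n\in E^*$. There is a finite family $(y_j)$ in $E$ such that*

$$\Big(\sum_j\|y_j\|^p\Big)^{1/p}\le1\qquad\text{and}\qquad|f(\xi_i)|\le\Big(\sum_j|\xi_i(y_j)|^p\Big)^{1/p}\quad(1\le i\le n).$$

*Proof.* Since $f(0)=0$, we may assume that every $\xi_i$ is nonzero. If $p=\infty$, then $|f(\xi_i)|<\|\xi_i\|$, so we can choose $y_i\in B_E$ with $|f(\xi_i)|\le\xi_i(y_i)$.

Let $p<\infty$. We claim that the following two convex subsets of $\mathbb R^n$ meet:

$$K=\operatorname{conv}\big\{(|\xi_i(x)|^p)_i:x\in B_E\big\},\qquad Q=(|f(\xi_i)|^p)_i+\mathbb R^n_+.$$

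Otherwise there is $w\in\mathbb R^n\setminus\{0\}$ with $\sup_K\langle w,\cdot\rangle\le\inf_Q\langle w,\cdot\rangle$. This forces $w\ge0$, and so

$$0<s:=\sup_{x\in B_E}\sum_iw_i|\xi_i(x)|^p\le\sum_iw_i|f(\xi_i)|^p.$$

The family $\big((w_i/s)^{1/p}\xi_i\big)_i$ is admissible and gives $\|f\|_p\ge1$, a contradiction.

Hence there are finitely many $x_j\in B_E$ and $\lambda_j\ge0$, with $\sum_j\lambda_j=1$, such that $|f(\xi_i)|^p\le\sum_j\lambda_j|\xi_i(x_j)|^p$ for every $i$. Put $y_j=\lambda_j^{1/p}x_j$. ∎

## 3. Proof of Theorem A

**Part 1.** Each admissible family $(\xi_i)_{i=1}^n$ defines a lattice homomorphism $R\colon f\mapsto(f(\xi_i))_i$ into $\ell_p^n$, and $\|f\|_p=\sup_R\|Rf\|$. One-element families show that $|f(\xi)|\le\|f\|_p\|\xi\|$. Hence $\|\cdot\|_p$ is a lattice norm on $H_p$, and $\|\delta_x\|_p=\|x\|$.

A Cauchy sequence $(f_k)$ in $H_p$ converges pointwise to a positively homogeneous function $f$, and

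$$\|f-f_k\|_p\le\liminf_l\|f_l-f_k\|_p\longrightarrow0.$$

So $H_p$ and its closed sublattice $F_p$ are Banach lattices. Each $R$ commutes with the function calculus, so for $f_1,\dots,f_m\in F_p$,

$$\Big\|R\Big(\Big(\sum_j|f_j|^p\Big)^{1/p}\Big)\Big\|_{\ell_p^n}=\Big(\sum_j\|Rf_j\|_{\ell_p^n}^p\Big)^{1/p}\le\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.$$

Taking the supremum over $R$ gives $M^{(p)}(F_p)=1$.

**Part 2.** Let $\widehat T\colon L\to X$ be given by Lemma 1, and let $f\in L$ with $\|f\|_p<1$. We show that $\|\widehat Tf\|\le M^{(p)}(X)\|T\|$. Replacing $f$ by $|f|$, we may assume that $f\ge0$.

Choose $\varphi\in X^*_+$ with $\|\varphi\|\le1$ and $\varphi(\widehat Tf)=\|\widehat Tf\|$. Take $(\varphi_i)$ from Lemma 1. Take $(y_j)$ from Lemma 2, applied to $\xi_i=T^*\varphi_i$, and put $v=(\sum_j|Ty_j|^p)^{1/p}\in X$. Applying Lemma 1, Lemma 2 and (1), in that order, gives

$$\|\widehat Tf\|\le\sum_if(T^*\varphi_i)\le\sum_i\Big(\sum_j|\varphi_i(Ty_j)|^p\Big)^{1/p}\le\sum_i\varphi_i(v)=\varphi(v)\le\|v\|.$$

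By $p$-convexity,

$$\|v\|\le M^{(p)}(X)\Big(\sum_j\|Ty_j\|^p\Big)^{1/p}\le M^{(p)}(X)\|T\|.$$

Thus $\widehat T$ extends by continuity to a lattice homomorphism on $F_p$ with the stated bound. Any lattice homomorphism $S\colon F_p\to X$ with $S\delta=T$ agrees with $\widehat T$ on $L$ and is continuous, so $S=\widehat T$.

**Part 3.** Suppose that $(F',\delta')$ also has properties 1 and 2. Then there are unique lattice homomorphisms $U\colon F_p\to F'$ and $V\colon F'\to F_p$ with $U\delta=\delta'$ and $V\delta'=\delta$, and both are contractions. By uniqueness, $VU$ and $UV$ are the identity maps. So $U$ is a surjective lattice isometry. ∎

## 4. General convexity conditions

A *convexity condition* $\mathcal D$ in the sense of [JLTTT] is a nonempty set of continuous positively homogeneous functions $g\colon\mathbb R^m\to\mathbb R$, where $m$ may depend on $g$. Each $g$ is nondecreasing in every variable on $\mathbb R^m_+$, and comes with numbers $M(g)\ge1$ and $\vartheta(g)\in\{0,1\}$. A Banach lattice is *$\mathcal D$-convex* if

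$$\|g(u_1,\dots,u_m)\|\le M(g)\,g(\|u_1\|,\dots,\|u_m\|)\tag{4}$$

for each such $g$ and all positive $u_1,\dots,u_m$, which are required to be pairwise disjoint if $\vartheta(g)=0$. Upper $p$-estimates are an example.

The next theorem asserts existence only. It follows from the classical product construction of universal objects (compare [M, Section V.6]), and I claim no novelty for that idea. Closely related arguments, starting from the free vector lattice, appear in [GLTT, Section 2.2] and [dJJ].

**Theorem B** ([JLTTT, Theorem 3.3]). *There are a $\mathcal D$-convex Banach lattice $F$ and a linear isometry $J\colon E\to F$ with the following property. For every operator $T$ from $E$ into a $\mathcal D$-convex Banach lattice $X$, there is a unique lattice homomorphism $\widehat T\colon F\to X$ with $\widehat TJ=T$. Moreover, $\|\widehat T\|=\|T\|$.*

*Proof.* Lattice homomorphisms preserve positivity, disjointness and the function calculus. So (4) passes to closed sublattices. It also passes to $\ell_\infty$-sums: apply it in each coordinate and use the monotonicity of $g$.

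Consider the contractions from $E$ into $\mathcal D$-convex Banach lattices whose range generates a dense sublattice. By (2), these lattices have cardinality at most $(|E|+\aleph_0)^{\aleph_0}$. So there is a set of such contractions $T_\alpha\colon E\to X_\alpha$ that represents all of them up to lattice isometry of the target. Define

$$Jx=(T_\alpha x)_\alpha\in\Big(\bigoplus_\alpha X_\alpha\Big)_{\ell_\infty},$$

and let $F$ be the closed sublattice generated by $JE$. Then $F$ is $\mathcal D$-convex and $\|J\|\le1$.

Let $T\colon E\to X$ be a contraction into a $\mathcal D$-convex Banach lattice. Viewed as a map into the closed sublattice generated by its range, $T$ is identified with some $T_\alpha$. The $\alpha$th coordinate projection then gives a contractive lattice homomorphism $\widehat T\colon F\to X$ with $\widehat TJ=T$. It is unique because $JE$ generates a dense sublattice of $F$. By scaling, every operator $T$ has a unique extension, and $\|\widehat T\|\le\|T\|$. Equality holds because $T=\widehat TJ$ and $\|J\|\le1$.

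Finally, $\mathbb R$ is $\mathcal D$-convex, since $g\ge0$ on $\mathbb R^m_+$ and $M(g)\ge1$. Hence $|\xi(x)|=|\widehat\xi(Jx)|\le\|Jx\|$ for all $\xi\in B_{E^*}$, so $J$ is an isometry. ∎
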